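# Global well-posedness of the Fermi–Dirac drift–diffusion system in three-dimensional heterostructures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the drift–diffusion system for semiconductors, perovskite solar cells and memristors is globally well posed in three dimensions. Electrons and holes obey Fermi–Dirac statistics, and any number of ionic species obey Blakemore statistics. The domain is Lipschitz and the boundary conditions are mixed. All material parameters, including the band edges, and the initial chemical potentials are only bounded and measurable. Weak solutions are unique and depend Lipschitz continuously in $L^1$ on the initial densities. They stay away from vacuum, saturation and blow-up uniformly in time, for bias and illumination of any size.

## 1. The problem and the results

### 1.1 The model

Let $d\in\{2,3\}$. The species are $I=\{n,p\}\cup I_0$, where $I_0$ is finite and may be empty. Electrons and holes have charges $z_n=-1$, $z_p=1$ and move in $\Omega_n=\Omega_p=\Omega\subset\mathbb R^d$. An ion $i\in I_0$ has charge $z_i\in\mathbb R$ and moves in $\Omega_i\subset\Omega$. Its density is extended by zero. The equations are

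$$
\begin{aligned}
-\nabla\cdot(\varepsilon\nabla\psi)&=\rho:=\rho_0+\sum_i z_iu_i, &
\partial_tu_i&=\nabla\cdot(u_i\mu_i\nabla\varphi_i)+f_i,\\
u_i=e_i(x,v_i)&:=N_i(x)\,\mathcal F_i(v_i+\zeta_i(x)), &
\varphi_i&=v_i+z_i\psi .
\end{aligned}\tag{1}
$$

Here $f_i=0$ for ions, and

$$f_n=f_p=G-R,\qquad R=R_0(x,u_n,u_p)\,u_nu_p\,(1-e^{-v_n-v_p}).$$

On the contacts $\Gamma\subset\partial\Omega$ we prescribe $\psi=\psi^D$, $v_n=v_n^D$, $v_p=v_p^D$. All other boundary conditions are no-flux. We assume the following.

* **(H1)** The $\Omega_i$ are bounded connected Lipschitz domains. The set $\Gamma$ is closed and nonempty, and $\mathcal H^{d-1}(\Gamma\cap B_r(x))\ge cr^{d-1}$ for $x\in\Gamma$, $r\le1$.
* **(H2)** The matrices $\varepsilon(x),\mu_i(x)$ are bounded, measurable and uniformly elliptic, and $\varepsilon$ is symmetric. Also $\log N_i,\zeta_i,\rho_0\in L^\infty$.
* **(H3)** $\mathcal F_i\in C^2(\mathbb R)$ and $\mathcal F_i,\mathcal F_i'>0$. The function $R_0$ is measurable in $x$ and locally Lipschitz in $(u_n,u_p)$, uniformly in $x$. It is nonnegative and bounded by a polynomial in $u_n,u_p$.
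* **(H4)** $0\le G\in L^\infty((0,\infty)\times\Omega)$ and $v_n^D,v_p^D\in W^{1,\infty}(\Omega)$. The norms $\|\psi^D(t)\|_{W^{1,\infty}}$ and $\|\partial_t\psi^D(t)\|_{H^1}$ are bounded in $t$.

Put $V=V_n=V_p=\{\phi\in H^1(\Omega):\phi|_\Gamma=0\}$. For ions put $V_i=H^1(\Omega_i)$ and $v_i^D=0$. A **weak solution** on $[0,T]$ satisfies

$$v_i\in L^\infty((0,T)\times\Omega_i),\quad v_i-v_i^D\in L^2(0,T;V_i),\quad \partial_tu_i\in L^2(0,T;V_i^*),\quad \psi(t)-\psi^D(t)\in V,$$

and the equations in (1) hold in $V^*$ and $V_i^*$. This is the solution class of [1, 10].

### 1.2 Previous results

For two species, Gajewski and Gröger proved global existence and uniqueness for Boltzmann statistics [6]. For Fermi–Dirac statistics their 1989 uniqueness theorem needs an unproved regularity assumption [7]. The strongest later results known to me are these.

* Gajewski and Skrypnik [8, 9] obtained existence and uniqueness in any dimension for related systems with special structure. For example, [8] uses monotonicity of $\mathcal F''/\mathcal F'$. Discontinuous band edges are not covered. Kaiser, Neidhardt and Rehberg [13, §2.3] describe such discontinuities as an apparent obstacle to every approach when the statistics is not exponential.
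* Disser and Rehberg [5] proved local-in-time well-posedness for $d=3$. They assume $W^{1,q}$ elliptic regularity with $q>3$, which typically fails when three materials meet at an edge.
* For (1) with $d=2$ and constant $\zeta_i$, Abdel, Glitzky and Liero proved existence [1]. Glitzky and Liero [10] proved uniqueness when, in addition, the $N_i$ are constant and the initial data lie in $W^{1,\lambda}$, $\lambda>2$.
* For $d=3$, constant coefficients and $G=R=0$, Herda, Jüngel and Portisch [11] constructed global finite-energy solutions. They obtain bounded densities on finite time intervals under the $W^{1,q}$ hypothesis, $q>3$. They do not prove uniqueness.
* For $d=2$, Boltzmann statistics and constant coefficients, Jüngel and Nguyen [12] proved uniqueness. They obtain time-uniform bounds when the bias is small or decays integrably.

### 1.3 New results

Norms of $u=(u_i)$ and $v=(v_i)$ are summed over the species.

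**Theorem A (uniqueness and stability, any statistics).** *Assume (H1)–(H4). Let $v,\tilde v$ be weak solutions on $[0,T]$ with $|v_i|,|\tilde v_i|\le M$. Then*

$$\|u(t)-\tilde u(t)\|_{L^1}\le 2e^{Ct}\,\|u(0)-\tilde u(0)\|_{L^1}\qquad(0\le t\le T),$$

*where $C$ depends only on $M$ and the data in (H1)–(H4). In particular, weak solutions are unique.*

**Theorem B (global well-posedness).** *Assume (H1)–(H4) and*

$$\mathcal F_n(s)=\mathcal F_p(s)=\frac2{\sqrt\pi}\int_0^\infty\frac{\sqrt\xi\,d\xi}{1+e^{\xi-s}},\qquad \mathcal F_i(s)=\frac1{1+e^{-s}}\quad(i\in I_0).$$

*For every $v^0\in L^\infty$ there is exactly one global weak solution with $u_i(0)=e_i(\cdot,v_i^0)$. It satisfies*

$$\sup_{t\ge0}\big(\|v(t)\|_{L^\infty}+\|\psi(t)\|_{L^\infty}\big)<\infty .$$

*Each $v_i$ is uniformly Hölder continuous on $[t_0,\infty)\times\overline{\Omega_i}$ for every $t_0>0$, and $\partial_tu_i\in L^2_{\rm loc}((0,\infty);L^2(\Omega_i))$.*

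**Corollary C (relaxation).** *In Theorem B, suppose that $G=0$, that $\psi^D$ is independent of time, and that $v_p^D+\psi^D=\psi^D-v_n^D$ is constant. Then $v(t)$ converges exponentially in $L^\infty$ to the unique thermal equilibrium with the same ionic masses.*

With $I_0=\emptyset$ these are results on the classical van Roosbroeck system. For discontinuous band edges, Theorem A appears to be new even when $d=2$. Theorem A includes Boltzmann statistics, but we do not prove global existence for that case. We also do not treat initial data with vacuum.

The proofs rest on three ideas.

1. Hölder continuity gives Morrey bounds for $\nabla v$, $\nabla\psi$ and the half-order time derivative of $v$. These replace $W^{1,q}$ regularity. Combined with Kaplan's coercivity in $H^{1/2}_tL^2_x\cap L^2_tH^1_x$ [14], they control differences of solutions without differentiating $e_i$ in $x$.
2. An $L^1$ estimate with a time-dependent regularization carries this control down to $t=0$.
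3. A new inequality, (16) below, shows that the dissipation controls the densities far from equilibrium.

Using Hölder continuity of $\psi$ to control the drift is in the spirit of [8, 9]. Section 2 adapts classical arguments of D. R. Adams, De Giorgi and Moser.

## 2. Scalar estimates

Let $\mathcal O$ be one of the $\Omega_i$, let $\mathcal V=V_i$, and let $\Sigma\in\{\Gamma,\emptyset\}$ be its Dirichlet boundary. For $x_0\in\overline{\mathcal O}$ write $\mathcal O_r=\mathcal O\cap B_r(x_0)$ and $Q_r=(t_0-r^2,t_0)\times\mathcal O_r$. An unmarked norm is the $L^2$ norm in all variables of the function.

We use two standard consequences of (H1). There is an extension operator to $\mathbb R^d$ that is bounded on both $L^2$ and $H^1$. There is also $\lambda\ge1$ such that, for small $r$,

$$\|g\|_{L^2(\mathcal O_r)}\le Cr\|\nabla g\|_{L^2(\mathcal O_{\lambda r})}\tag{2}$$

if $g$ vanishes on a quarter of $\mathcal O_r$, or if $B_r$ meets $\Sigma$ and $g$ vanishes on $\Sigma$. In a Lipschitz chart, (2) is Poincaré's inequality on a ball or half-ball.

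For $W$ on $\mathbb R\times\mathcal O$, with Fourier transform $\widehat W$ in time, set

$$[W]^2=\iint\frac{\|W(t)-W(s)\|^2}{|t-s|^2}\,dt\,ds=c\int|\xi|\,\|\widehat W(\xi)\|^2d\xi .$$

### 2.1 Trace inequalities

**Lemma 1.** *Let $m\ge0$, $\beta>0$ and $r_1\le1$.*

*(a) If $\int_{\mathcal O_r}m\le \kappa r^{d-2}(r/r_1)^\beta$ for all centres and all $r\le r_1$, then*
$$\int m\phi^2\le C\kappa\big(\|\nabla\phi\|^2+r_1^{-2}\|\phi\|^2\big).$$

*(b) If $\iint_{Q_r}m\le \kappa r^{d}(r/r_1)^\beta$ for all centres and all $r\le r_1$, then*
$$\iint mW^2\le C\kappa\big(\|\nabla W\|^2+[W]^2+r_1^{-2}\|W\|^2\big).$$

*Proof.* We prove (b). Part (a) is the same without the time variable. Extend $W$ to $\mathbb R\times\mathbb R^d$, and extend $m$ by zero. Let $P_j$ average over nested boxes of side $\ell_j=2^{-j}r_1$ and duration $\ell_j^2$. Poincaré's inequality on each box gives

$$\|P_{j+1}W-P_jW\|\le\|W-P_jW\|\le C\ell_j(\|\nabla W\|+[W]).$$

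If $h$ is constant on the boxes of generation $j$, the hypothesis gives $\iint mh^2\le C\kappa2^{-j\beta}\ell_j^{-2}\|h\|^2$. Apply this to $P_0W$ and to each difference, sum the $L^2(m)$ norms, and use Fatou's lemma. ∎

For $0<\gamma<1$ put $\|m\|_{(\gamma)}=\sup_{x_0,\,r\le1}r^{2-d-2\gamma}\int_{\mathcal O_r}m$. Taking $r_1=\|\phi\|/\|\phi\|_{H^1}$ in (a) gives

$$\int m\phi^2\le C\|m\|_{(\gamma)}\|\phi\|_{H^1}^{2-2\gamma}\|\phi\|^{2\gamma}.\tag{3}$$

### 2.2 Regularity

Consider $y\in L^2(0,T;\mathcal V)\cap L^\infty(0,T;L^2)$ solving

$$\partial_tb(x,y)=\nabla\cdot(A\nabla y+F)+f\quad\text{in }L^2(0,T;\mathcal V^*).\tag{4}$$

We assume that $b(x,0)=0$ and $L^{-1}\le\partial_sb\le L$, and that $A(t,x)$ is elliptic with constants $L^{-1},L$. We also assume that $m:=|F|^2+|f|$ satisfies $\|m(t)\|_{(\gamma)}\le L$. The function $-y$ solves an equation of the same kind. Constants in this subsection depend on $L$, $\gamma$ and the geometry.

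**Chain rule.** Put $u=b(x,y)$ and $\mathcal B(u)=\int_{\mathcal O}\int_0^{u}b^{-1}(x,s)\,ds\,dx$. Extended by $+\infty$ outside $L^2$, the functional $\mathcal B$ is convex and lower semicontinuous on $\mathcal V^*$. We have $u\in H^1(0,T;\mathcal V^*)$, and $y\in L^2(0,T;\mathcal V)$ is a selection of $\partial\mathcal B(u)$. Under these conditions $\mathcal B(u(t))$ is absolutely continuous on $[0,T]$ [4, Lemme 3.3]. Since $u$ is weakly continuous in $L^2$ and $\mathcal B$ is uniformly convex there, $u,y\in C([0,T];L^2)$.

Now let $\phi$ be Lipschitz and nondecreasing, let $\eta(x)$ be Lipschitz, and let $y_*\in H^1(\mathcal O)$. If $\eta^2\phi(y+y_*)\in L^2(0,T;\mathcal V)$, then

$$\langle\partial_tu,\eta^2\phi(y+y_*)\rangle=\frac d{dt}\int\eta^2\int^{y}\phi(s+y_*)\,\partial_sb(x,s)\,ds\,dx .$$

Indeed, the increment of the inner integral from $t$ to $t+h$ lies between the products of $u(t+h)-u(t)$ with the two endpoint values of $\phi(y+y_*)$. Divide by $h$ and let $h\to0$, as in [3].

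In particular, let $\eta(t,x)$ be a cutoff such that $w=\eta(y-k)_+$ vanishes initially and on $\Sigma$. Testing with $\eta w$ gives

$$\sup_t\|w(t)\|^2+\int\|w\|_{H^1}^2\le C\iint\big(\eta^2+|\nabla\eta|^2+|\partial_t\eta^2|\big)(y-k)_+^2+C\iint_{\{y>k\}}m\eta^2(1+y-k).\tag{5}$$

**Lemma 2.** *Let $r\le1$ and $k\in\mathbb R$, with $k\ge0$ if $B_r$ meets $\Sigma$. Suppose that $t_0\ge r^2$, or that $y(0)\le k$. In the second case extend $(y-k)_+$ by zero to $t<0$. Then*

$$\sup_{Q_{r/2}}(y-k)_+\le C\Big(r^{-d-2}\iint_{Q_r}(y-k)_+^2\Big)^{1/2}+Cr^\gamma .$$

*Proof.* Rescale $Q_r$ to $Q_1$, and divide $y-k$ by the right-hand side with $C=1$. The structural bounds and the Sobolev and trace constants remain uniform. So assume $r=1$, $k=0$ and $\iint_{Q_1}y_+^2\le1$.

Let $\Lambda\ge1$ and $k_j=\Lambda(1-2^{-j})$. Choose cutoffs $\eta_j$ for $Q_1$, with derivatives $O(2^j)$, equal to $1$ on $Q_{1/2}$ and on $\operatorname{supp}\eta_{j+1}$. Let $Y_j$ be the left side of (5) for $w_j=\eta_j(y-k_j)_+$. By (5) and (3), $Y_0\le C+CY_0^{1/2}$, so $Y_0\le C$.

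On $\operatorname{supp}\eta_{j+1}\cap\{y>k_{j+1}\}$ we have $w_j\ge\Lambda2^{-j-1}$. Hence (5), (3) and the parabolic Sobolev inequality give

$$Y_{j+1}\le C4^j\iint(1+m)w_j^2\le C4^jY_j^{1-\gamma}\|w_j\|^{2\gamma}\le C4^jY_j,$$

$$\|w_{j+1}\|^2\le(2^{j+1}/\Lambda)^{4/d}\iint w_j^{2+4/d}\le C^{j+1}\Lambda^{-4/d}Y_j^{1+2/d}.$$

Thus $Y_{j+2}\le C^{j+1}\Lambda^{-4\gamma/d}Y_j^{1+2\gamma/d}$. For a large fixed $\Lambda$ this forces $Y_{2j}\to0$, so $y\le\Lambda$ on $Q_{1/2}$. ∎

**Lemma 3.** *Suppose also that $|y|\le L$. There is $\alpha\in(0,\gamma]$ such that, for $2r\le r_1\le\min(1,\sqrt{t_0})$,*

$$\operatorname*{osc}_{Q_{2r}}y\le C(r/r_1)^\alpha,\qquad\iint_{Q_r}|\nabla y|^2\le Cr^d(r/r_1)^{2\alpha}.$$

*Proof.* Let $r/r_1$ be small, and suppose first that

(i) $B_{2\lambda r}\cap\Sigma=\emptyset$, or (ii) $B_r\cap\Sigma\ne\emptyset$.

Let $y^*$ and $\omega$ be the supremum and oscillation of $y$ on $Q_{2\lambda r}$, and put $k=y^*-\omega/2$. Replacing $y$ by $-y$ if necessary, we may assume the following. In case (i), $y\le k$ on at least half of $(t_0-r^2,t_0-r^2/2)\times\mathcal O_r$. In case (ii), $k\ge0$.

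We claim that, for a fixed $\kappa\le1/16$,

$$\operatorname*{osc}_{Q_{r/4}}y\le(1-\kappa/2)\,\omega+C_\kappa r^\gamma.\tag{6}$$

We may assume $\kappa\omega\ge r^\gamma$. Put $\Lambda=\log(1/\kappa)$ and

$$g=\log_+\frac{(\frac12+\kappa)\omega}{y^*-y+\kappa\omega}\in[0,\Lambda],\qquad\phi(y)=\Big(\frac1{y^*-y+\kappa\omega}-\frac1{(\frac12+\kappa)\omega}\Big)_+ .$$

Then $\phi^2\le\phi'\le r^{-2\gamma}$ and $\phi'|\nabla y|^2=|\nabla g|^2$. The function $\Phi=\int_k^y\phi\,\partial_sb\,ds$ satisfies $c(g-1)_+\le\Phi\le Cg$. For a spatial cutoff $\eta$ supported in $B_{2\lambda r}$ with $|\nabla\eta|\le C/r$, testing with $\eta^2\phi(y)$ gives

$$\frac d{dt}\int\eta^2\Phi+c\int\eta^2|\nabla g|^2\le Cr^{d-2},\tag{7}$$

with constants independent of $\kappa$.

Taking $\eta=1$ on $B_{\lambda r}$ yields $\int_{t_0-r^2}^{t_0}\int_{\mathcal O_{\lambda r}}|\nabla g|^2\le C\Lambda r^d$. Inequality (2) applies to $g(t)$ for at least a third of the times in $(t_0-r^2,t_0-r^2/2)$. At one such time, therefore, $\int_{\mathcal O_r}g\le C\Lambda^{1/2}r^d$.

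Apply (7) from that time on, with $\eta$ supported in $B_r$ and equal to $1$ on $B_{r/2}$. This gives $\iint_{Q_{r/2}}g\le C\Lambda^{1/2}r^{d+2}$. On $\{y>y^*-\kappa\omega\}$ we have $g\ge\Lambda/2$, so this set has measure at most $C\Lambda^{-1/2}r^{d+2}$ in $Q_{r/2}$. By Lemma 2,

$$\sup_{Q_{r/4}}y\le y^*-\kappa\omega+C\Lambda^{-1/4}\kappa\omega+Cr^\gamma.$$

Fixing $\kappa$ small proves (6).

For any $r$, either (i) holds for $r$ or (ii) holds for $2\lambda r$. So (6) always holds with $\omega$ replaced by the oscillation on $Q_{4\lambda^2r}$. Iteration gives the first assertion.

In particular $y$ is continuous for $t>0$ and vanishes on $\Sigma$. For the gradient bound, apply (5) on $Q_{2r}$ to $\pm y$ with level $\pm k$. Here $k=0$ if $B_{2r}$ meets $\Sigma$, and otherwise $k$ is any value of $y$ in $Q_{2r}$. ∎

### 2.3 Application to the system

For fixed $t$, the function $\psi(t)-\psi^D(t)$ is a stationary solution of (4), with $A=\varepsilon$, $F=\varepsilon\nabla\psi^D(t)$ and $f=\rho(t)$. Hölder's inequality gives $\||\rho|\|_{(1/10)}\le C\|\rho\|_{L^{5/3}}$. The $H^1$ estimate and Lemmas 2 and 3 therefore give, for some $\gamma\in(0,1/10]$,

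$$\|\psi(t)\|_{L^\infty}+\big\||\nabla\psi(t)|^2\big\|_{(\gamma)}\le C.\tag{8}$$

Here $C$ and $\gamma$ depend only on the data and on a bound for $\|\rho(t)\|_{L^{5/3}}$.

Consequently, for a weak solution, $y=v_i-v_i^D$ satisfies (4) with

$$b(x,s)=e_i(x,s+v_i^D)-e_i(x,v_i^D),\qquad A=u_i\mu_i,\qquad F=A\nabla(v_i^D+z_i\psi),\qquad f=f_i\in L^\infty .$$

We continue $b$ affinely outside a bounded interval containing the range of $y$.

## 3. Proof of Theorem A

In this section constants depend on $M$ and the data. We work with solutions on $[t_0-\ell,t_0+\ell]$, where $\ell\le1$. For $0<\theta\le1/100$ set

$$\tau=\theta\ell,\qquad J=(t_0-4\tau,t_0+4\tau),\qquad\|W\|_E^2=\|\nabla W\|^2+[W]^2+\tau^{-1}\|W\|^2 .$$

Constants are independent of $\theta$ until we fix it.

Suppose $U\in L^2(\mathbb R;L^2)$, $\partial_tU\in L^2(\mathbb R;\mathcal V^*)$ and $W\in L^2(\mathbb R;\mathcal V)$. Then $\langle\widehat{\partial_tU},\widehat W\rangle=\mathrm i\xi(\widehat U,\widehat W)$, so

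$$\int|\xi|\,|(\widehat U,\widehat W)|\,d\xi\le C\|\partial_tU\|_{L^2(\mathcal V_r^*)}\|W\|_{L^2(\mathcal V_r)}.\tag{9}$$

Here $\mathcal V_r$ is $\mathcal V$ with the norm $\|\nabla\phi\|+r^{-1}\|\phi\|$, and $r>0$ is arbitrary.

### 3.1 Solutions are multipliers

For a component $v=v_i$ define

$$m_v(t,x)=1_J(t)\Big(|\nabla v|^2+|\nabla\psi|^2+\int_J\frac{|v(t,x)-v(s,x)|^2}{|t-s|^2}\,ds\Big).$$

**Lemma 4.** *We have*

$$\sup_{J\times\mathcal O}|v(t,x)-v(t_0,x)|^2\le C\theta^\alpha,\qquad\iint m_v\le C,\qquad\iint m_vW^2\le C\theta^\alpha\|W\|_E^2 .$$

*Proof.* The first bound is Lemma 3 with $r_1^2=\ell/2$. For the others it suffices to prove, for $t_1\in J$ and $r^2\le\tau$, that

$$\int_{t_1-r^2}^{t_1+r^2}\int_{\mathcal O_r}m_v\le C\omega^2r^d,\qquad\omega:=(r^2/\ell)^{\alpha/2}.\tag{10}$$

Indeed, covering $J\times\mathcal O$ by $C\tau^{-d/2}$ cylinders of radius $\sqrt\tau$ then gives the second bound. Lemma 1(b) with $r_1=\sqrt\tau$ gives the third.

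The gradient terms in (10) are bounded by Lemma 3 and (8). For $s,t\in J$ we have $|v(t,x)-v(s,x)|^2\le C(|t-s|/\ell)^\alpha$ with $\alpha<1$. Thus the part $|t-s|>r^2$ of the inner integral is at most $C\omega^2r^{-2}$, which is sufficient.

It remains to treat $|t-s|\le r^2$. Take standard cutoffs $\chi(t)$ and $\eta(x)$. They equal $1$ on $\{|t-t_1|\le2r^2\}$ and $B_r$, and are supported in $\{|t-t_1|<3r^2\}$ and $B_{2r}$. Let $y=v-v^D$. Put $k=0$ if $B_{2r}$ meets $\Sigma$, and $k=y(t_1,x_0)$ otherwise. Then $|y-k|\le C\omega$ on the support of $\chi\eta$. Set

$$Y=\chi\eta\,(y-k),\qquad U=\chi\eta\,\big(b(x,y)-b(x,k)\big).$$

For $\phi\in\mathcal V$, equation (4) gives

$$\langle\partial_tU,\phi\rangle=\int\chi'\eta\,\big(b(x,y)-b(x,k)\big)\phi-\chi(A\nabla y+F)\cdot\nabla(\eta\phi)+\chi f\eta\phi .$$

Lemma 3, (8) and the boundedness of $f$ now show that

$$\|Y\|_{L^2(\mathcal V_r)}+\|\partial_tU\|_{L^2(\mathcal V_r^*)}\le C\omega r^{d/2}.$$

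Moreover, pointwise in $x$,

$$(U(t)-U(s))(Y(t)-Y(s))\ge c|Y(t)-Y(s)|^2-C\omega^2\eta^2|\chi(t)-\chi(s)|^2.$$

This is immediate if $\chi(t)\chi(s)=0$. Otherwise it follows from

$$U(t)-U(s)=a\,(Y(t)-Y(s))+O(\omega\eta|\chi(t)-\chi(s)|),$$

where $a\in[L^{-1},L]$ is a difference quotient of $b$.

Divide the inequality by $|t-s|^2$ and integrate over $x$ and over $|t-s|>\epsilon$. By Plancherel's theorem and (9), the left side is at most $C\omega^2r^d$, uniformly in $\epsilon$. The $H^{1/2}(\mathbb R)$ seminorm of $\chi$ is scale invariant. Hence $[Y]^2\le C\omega^2r^d$, which completes (10). ∎

We also need an elementary product bound. If $\chi\in C_c^\infty(J)$ and $|\chi|+\tau|\chi'|\le\kappa$, then

$$[\chi Y]^2\le C\kappa^2\Big(\iint_{J\times J}\frac{\|Y(t)-Y(s)\|^2}{|t-s|^2}\,dt\,ds+\tau^{-1}\int_J\|Y(t)\|^2dt\Big).\tag{11}$$

In particular $[\chi v]\le C\kappa$, by Lemma 4.

### 3.2 A Caccioppoli inequality for differences

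**Proposition 5.** *There is $\theta>0$, depending only on $M$ and the data, with the following property. Let $v,\tilde v$ be weak solutions on $[t_0-\ell,t_0+\ell]$ bounded by $M$. Their data agree, except that $(G,\psi^D)$ and $(\tilde G,\tilde\psi^D)$ may be time translates of each other. Let $\chi\in C_c^\infty(J)$, and let $K\in H^1(\mathbb R;L^2)$ satisfy $\partial_tK=G-\tilde G$ on $\operatorname{supp}\chi$. Then $w=v-\tilde v$ satisfies*

$$\|\chi w\|_E^2\le C\int\Big(\frac{\chi^2}\tau+\tau\chi'^2\Big)\big(\|w(t)\|^2+\|K(t)\|^2\big)dt+C[\chi K]^2+C\int\chi^2\|\psi^D-\tilde\psi^D\|_{H^1}^2dt .$$

*Proof.* Call the right side $\mathcal R^2$. Fix a species and drop its index. For ions, read $K=R=0$ below. Write

$$u-\tilde u=aw,\qquad a=\int_0^1\partial_se(x,\tilde v+\sigma w)\,d\sigma\in[c,C].$$

Since $\mathcal F\in C^2$,

$$|a(t,x)-a(s,x)|\le C|v(t,x)-v(s,x)|+C|\tilde v(t,x)-\tilde v(s,x)|.\tag{12}$$

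We freeze $a$ in time only. Put $a_0(x)=a(t_0,x)$ and

$$W=\chi w,\qquad U=\chi(u-\tilde u-K)=a_0W+Z,\qquad Z=(a-a_0)W-\chi K .$$

By (11), $\|W\|_E<\infty$. Subtracting the equations gives $\partial_tU=\nabla\cdot(u\mu\nabla W+\Phi)+g$, where

$$\Phi=aW\mu\nabla\tilde\varphi+z\chi u\mu\nabla(\psi-\tilde\psi),\qquad g=\chi'(aw-K)-\chi(R-\tilde R).$$

Let $B=\|\Phi\|+\tau^{1/2}\|g\|+[Z]+\tau^{-1/2}\|W\|$. We first show that $\|W\|_E\le CB$.

The number $(a_0\widehat W,\widehat W)$ is real. Therefore

$$\Big|\int\langle\partial_tU,W\rangle\,dt\Big|=c\Big|\operatorname{Re}\int\mathrm i\xi\,(\widehat Z,\widehat W)\,d\xi\Big|\le C[Z][W].$$

Testing the equation with $W$ thus gives $\|\nabla W\|^2\le CB\|W\|_E$. Next, (9) with $r=\sqrt\tau$ and the equation give

$$[W]^2\le C\int|\xi|\,(a_0\widehat W,\widehat W)\le C\int|\xi|\,|(\widehat U,\widehat W)|+C[Z][W]\le C(\|\nabla W\|+B)\|W\|_E .$$

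Together these yield $\|W\|_E\le CB+C(B\|W\|_E)^{1/2}$, so $\|W\|_E\le CB$.

We now estimate $B$. Since $W$ is supported in $J$, (12) and Lemma 4 give

$$[(a-a_0)W]^2+\|W\nabla\tilde\varphi\|^2\le C\sup_{J\times\mathcal O}|a-a_0|^2\,[W]^2+C\iint(m_v+m_{\tilde v})W^2\le C\theta^\alpha\|W\|_E^2 .$$

All other terms in $B$ are at most $C\mathcal R$, by the $H^1$ estimate for Poisson's equation and the Lipschitz continuity of $R$. Hence $\|W\|_E\le C\theta^{\alpha/2}\|W\|_E+C\mathcal R$. Choose $\theta$ small and sum over the species. ∎

Fix this $\theta$ from now on.

### 3.3 Time regularity and smoothing

Let $v,\tilde v$ be as in Theorem A, with $T\le1$. Put

$$\Delta(t)=\min(t,T-t),\qquad X=\sup_{[0,T]}\|u-\tilde u\|_{L^1}.$$

For $t_0\in(0,T)$ take $\ell=\Delta(t_0)/2$, $\tau=\theta\ell$ and $J_0=(t_0-\tau,t_0+\tau)$.

**Lemma 6.** *We have*

$$\int_{J_0}\|\partial_tv(t)\|^2dt\le\frac C\tau,\tag{13}$$

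$$\int_{J_0}\|\nabla(\psi-\tilde\psi)(t)\|^2dt\le C\tau^{1/2}X^2.\tag{14}$$

*Proof.* Let $0\le\chi\le1$ be a standard cutoff, equal to $1$ on $J_0$ and supported in $\{|t-t_0|<2\tau\}$.

*Proof of (13).* Write $D_hY=Y(\cdot+h)-Y$. For $0<h<\tau$, apply Proposition 5 to $v(\cdot+h)$ and $v$, with $K_h(t)=\int_t^{t+h}1_JG\,ds$. We have $\|K_h\|^2\le Ch^2\tau$ and $\|D_h\psi^D\|_{H^1}\le Ch$. Plancherel's theorem gives

$$\int_0^\infty[K_h]^2\,\frac{dh}{h^2}=c\|1_JG\|^2\le C.$$

Integrating the resulting inequality against $dh/h^2$, and using (11) and Lemma 4, we obtain

$$\int_0^\tau[\chi D_hv]^2\frac{dh}{h^2}\le\frac C\tau\sum_i\iint m_{v_i}+C\le\frac C\tau .$$

The function $D_h(\chi v)-\chi D_hv$ is a translate of $(\chi-\chi(\cdot-h))v$. By (11), its seminorm is at most $Ch/\tau$. For $h\ge\tau$ we use $[D_h(\chi v)]\le2[\chi v]\le C$. By Plancherel's theorem again,

$$\|\partial_t(\chi v)\|^2=c\int_0^\infty[D_h(\chi v)]^2\frac{dh}{h^2}\le\frac C\tau .$$

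*Proof of (14).* Let $w=v-\tilde v$ and $P=\int\chi^4\|w(t)\|^2dt$. Proposition 5 with cutoff $\chi^3$ and $K=0$ gives $\int\chi^6\|w\|_{H^1}^2dt\le CP/\tau$. For $d\le3$ and $0<\epsilon\le1$, Nash's inequality gives

$$\|w(t)\|^2\le\epsilon^2\|w(t)\|_{H^1}^2+C\epsilon^{-3}\|w(t)\|_{L^1}^2.$$

Take $\epsilon=c\sqrt\tau\,\chi(t)$ with $c$ small. Then $P\le P/2+C\tau^{-1/2}X^2$. Finally,

$$\|\nabla(\psi-\tilde\psi)(t)\|^2\le C\|w(t)\|_{L^{6/5}}^2\le CX^{4/3}\|w(t)\|^{2/3}.$$

By Hölder's inequality, the integral over $J_0$ is at most $CX^{4/3}\tau^{2/3}P^{1/3}\le C\tau^{1/2}X^2$. ∎

### 3.4 The $L^1$ estimate

Assume $X>0$. For each species, with $a$ and $w$ as above, put

$$\delta(t)=X\Delta(t)^{1/4},\qquad\beta=(w^2+\delta^2)^{1/2}.$$

By (12) and (13), the bounded functions $a$ and $w$ belong to $H^1_{\rm loc}((0,T);L^2)$. Hence

$$\partial_t(a\beta)=\frac w\beta\,\partial_t(aw)+\frac{\delta^2}\beta\,\partial_ta+\frac{a\delta\delta'}\beta .$$

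Test the difference of the equations with $w/\beta\in V_i$, whose gradient is $\delta^2\beta^{-3}\nabla w$. The difference of the fluxes is

$$u\mu\nabla w+O\big(|w||\nabla\tilde\varphi|+|\nabla(\psi-\tilde\psi)|\big).$$

Use Young's inequality together with $\delta^2\beta^{-3}\le\delta^{-1}$ and $w^2\delta^2\beta^{-3}\le\delta$. At almost every time,

$$\frac d{dt}\int a\beta\le C\Big(\delta\|\partial_ta\|_{L^1}+|\delta'|+\delta\|\nabla\tilde\varphi\|^2+\delta^{-1}\|\nabla(\psi-\tilde\psi)\|^2+X\Big).\tag{15}$$

On $J_0$, $\delta$ is comparable to $X\tau^{1/4}$. By (13), $\int_{J_0}\|\partial_ta\|_{L^1}\le C$. By Lemma 4, $\int_{J_0}\|\nabla\tilde\varphi\|^2\le C$. Together with (14), these show that the right side of (15) has integral at most $CX\tau^{1/4}$ over $J_0$.

The intervals $J_0$ centred at $t_j=\frac T2(1-\theta/2)^j$ and at $T-t_j$, $j\ge0$, cover $(0,T)$. For these intervals $\sum\tau^{1/4}\le CT^{1/4}$. Also $\int a\beta\ge\|u_i-\tilde u_i\|_{L^1}$, and $\int a\beta\to\|u_i(0)-\tilde u_i(0)\|_{L^1}$ as $t\to0$. Summing over the species gives

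$$X\le\|u(0)-\tilde u(0)\|_{L^1}+CT^{1/4}X .$$

So $X\le2\|u(0)-\tilde u(0)\|_{L^1}$ when $T\le T_*$, where $T_*>0$ depends only on $M$ and the data. Iterating over intervals of length at most $T_*$ proves Theorem A. ∎

## 4. Proof of Theorem B

### 4.1 Local existence

Let $|v_i^0|,|v_i^D|\le k_0$ and $M=3k_0+1$. In the time derivative, continue $e_i(x,\cdot)$ affinely outside $[-M,M]$. In the coefficients $u_i\mu_i$, in $R$ and in $\rho$, truncate $v$ to $[-M,M]$.

We solve this modified problem on $[0,1]$ by time discretization, as in [3]. Use step $h$ and time averages of the data. Evaluate the truncated quantities, and hence $\psi$, at the previous step. Each step is then a strongly monotone Lipschitz equation in $V_i$, so it is solvable.

Testing with $v_i-v_i^D$ and using convexity bounds $v_i$ in $L^\infty(L^2)\cap L^2(H^1)$. The equation then bounds the discrete time derivative of $u_i$ in $L^2(V_i^*)$. The piecewise constant interpolants therefore satisfy

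$$\int_0^{1-s}\|D_sv_i\|^2dt\le C\int_0^{1-s}\langle D_su_i,D_sv_i\rangle\,dt\le C(s+h).$$

By the Kolmogorov–Riesz theorem, a subsequence converges strongly in $L^2$ and weakly in $L^2(H^1)$ as $h\to0$. The truncated quantities are bounded and continuous in $v$, so the limit solves the modified problem.

By (8), $y=v_i-v_i^D$ satisfies (4), with constants depending only on $k_0$ and the data. Lemma 2 with $k=2k_0$ gives, for $t\le T_0$,

$$(\pm y-2k_0)_+\le Cr^{-(d+2)/2}T_0^{1/2}+Cr^\gamma .$$

Choose $r$ and then $T_0$ so that the right side is at most $1$. Then $|v_i|\le M$ on $[0,T_0]$, and we have a weak solution of (1). The length $T_0$ does not depend on the starting time.

It remains to bound $\|v\|_{L^\infty}$ for a weak solution on $[0,T]$, independently of $T$. Constants now depend only on the data and on $\|v^0\|_{L^\infty}$. We use the following standard two-sided bounds, which are stable under bounded shifts of $s$.

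* For $s\le0$ and every species, $\mathcal F_i\asymp\mathcal F_i'\asymp e^s$.
* For $s\ge0$ and $i=n,p$, $\mathcal F_i\asymp(1+s)^{3/2}$ and $\mathcal F_i'\asymp(1+s)^{1/2}$.
* For $s\ge0$ and ions, $\mathcal F_i\asymp1$ and $\mathcal F_i'\asymp e^{-s}$.

In particular, $R=R_1(e^{v_n+v_p}-1)$ with $0\le R_1\le C$.

### 4.2 The dissipation controls the densities

Let $\mathcal D=\sum_i\int u_i|\nabla\varphi_i|^2$. For $i=n,p$ put $h_i=(v_i-k_0)_+\in V$, and let $S=h_n+h_p$.

**Lemma 7.** *At almost every time,*

$$\|S\|_{H^1}^2\le C(1+\mathcal D).\tag{16}$$

*Proof.* We have $u_i\le C(1+h_i^{3/2})$ everywhere, and $u_i\ge c(1+h_i^{3/2})$ on $\{h_i>0\}$. The ionic densities are bounded. So for a large fixed $\Lambda$, the function $H=(h_p-\Lambda h_n)_+\in V$ satisfies $\rho\ge-C$ on $\{H>0\}$. On this set,

$$\nabla H=\nabla\varphi_p-\Lambda1_{\{h_n>0\}}\nabla\varphi_n-\big(1+\Lambda1_{\{h_n>0\}}\big)\nabla\psi .$$

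Poisson's equation gives $\int\varepsilon\nabla\psi\cdot\nabla H\ge-C\|S\|_{L^1}$. Since $\int_{\{h_i>0\}}|\nabla\varphi_i|^2\le C\mathcal D$, it follows that

$$\int_{\{H>0\}}|\nabla\psi|^2\le C(\mathcal D+\|S\|_{L^1}).$$

The set $\{H>0\}$ contains $\{h_p>0=h_n\}$. Exchanging $n$ and $p$, and changing the signs of $\psi$ and $\rho$, gives the same bound on $\{h_n>0=h_p\}$. Outside these two sets the field drops out of

$$\nabla S=1_{\{h_p>0\}}\nabla\varphi_p+1_{\{h_n>0\}}\nabla\varphi_n-\big(1_{\{h_p>0\}}-1_{\{h_n>0\}}\big)\nabla\psi .$$

Thus $\|\nabla S\|^2\le C(\mathcal D+\|S\|_{L^1})$. Poincaré's and Young's inequalities finish the proof. ∎

Define the free energy

$$\Psi=\sum_i\int_{\Omega_i}\int_{v_i^D}^{v_i}(s-v_i^D)\,\partial_se_i(x,s)\,ds\,dx+\frac12\int_\Omega\varepsilon\nabla(\psi-\psi^D)\cdot\nabla(\psi-\psi^D).$$

By (16) and Sobolev's inequality, $\|u\|_{L^2}+\|\psi\|_{H^1}\le C(1+\mathcal D)^{3/4}$. The bounds on the statistics then give

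$$c\|u\|_{L^{5/3}}^{5/3}-C\le\Psi\le C\big(1+\|S\|_{L^{5/2}}^{5/2}+\|\psi\|_{H^1}^2\big)\le C(1+\mathcal D)^{3/2}.$$

Test the $i$-th equation with $\varphi_i-v_i^D-z_i\psi^D$ and sum. Use the chain rule and the time derivative of Poisson's equation. The recombination term contributes at most $C$, because $(1-e^s)(s-v_n^D-v_p^D)$ is bounded above in $s$. We obtain

$$\Psi'+c\mathcal D\le C\big(1+\|u\|_{L^1}+\|S\|_{L^1}+\|\psi\|_{H^1}\big)\le C(1+\mathcal D)^{3/4}.$$

Hence $\Psi'+c\mathcal D+c\Psi^{2/3}\le C$, with a smaller $c$. It follows that

$$\|u(t)\|_{L^{5/3}}\le C,\qquad\int_s^t\mathcal D\le C\quad(0\le t-s\le1).\tag{17}$$

In particular, (8) holds uniformly in time.

### 4.3 Uniform continuity of the field

Let $\phi\in C_c^\infty(\Omega)$ with $|\nabla\phi|\le1$. The continuity equations and (17) give

$$\Big|\int(\rho(t)-\rho(s))\phi\Big|\le C|t-s|^{1/2}\qquad(|t-s|\le1).$$

These test functions separate the points of $L^{5/3}$, and closed balls of $L^{5/3}$ are compact in $V^*$. So $\rho$ has a uniform modulus of continuity in $V^*$. Therefore $\nabla\psi$ has a uniform modulus of continuity $\varpi$ in $L^2$. By (8),

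$$\int_{\Omega\cap B_r}|\nabla(\psi(t)-\psi(s))|^2\le\min\{\varpi(|t-s|)^2,\ Cr^{d-2+2\gamma}\}.$$

Consequently, uniformly in $s$, $t$ and $T$,

$$\big\||\nabla(\psi(t)-\psi(s))|^2\big\|_{(\gamma/2)}\to0\quad\text{as }|t-s|\to0.\tag{18}$$

### 4.4 Pointwise bounds

Let $\psi_*$ be either $0$ or $\psi(t_0)$ for a fixed $t_0$. Fix a species and a sign, and put

$$y=\pm(v_i+z_i\psi_*),\qquad m=|\nabla(\psi-\psi_*)|^2.$$

Then

$$\partial_t(\pm u_i)=\nabla\cdot\big(u_i\mu_i(\nabla y\pm z_i\nabla(\psi-\psi_*))\big)\pm f_i .$$

Using (8), fix a constant $k\ge k_0+1+\max_i|z_i|\,\|\psi\|_{L^\infty}$. Then $y(0)\le k$. For electrons and holes, $y\le k$ on $\Gamma$.

For ions, $\pm(u_i(t)-u_i(0))\ge c$ on $\{y>k\}$. Since $u_i$ is bounded and its mass is conserved, $|\{y(t)\le k\}|\ge c$. So, for every species, functions of $y$ that vanish for $y\le k$ satisfy a uniform Poincaré inequality.

On $\{y>k\}$ we have $\partial_se_i\asymp a(y)$ and $u_i\asymp\sigma(y)$, where $a$ and $\sigma$ are given in the table. With $g$ from the table and $q\ge2$, define $\phi_q=(g^q)'/a$ for $s>k$, and $\phi_q=0$ otherwise.

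| Case | $a(s)$ | $\sigma(s)$ | $g(s)$ | $\sigma\phi_q'$ for $s>k$ |
|---|---|---|---|---|
| 1. $i=n,p$, sign $+$ | $s^{1/2}$ | $s^{3/2}$ | $(s-k)_+$ | $qg^{q-2}\big((q-1)s-g/2\big)$ |
| 2. ions, sign $+$ | $e^{-s}$ | $1$ | $(e^s-e^k)_+$ | $qg^{q-2}e^{2s}\big((q-1)e^s+2g\big)$ |
| 3. all species, sign $-$ | $e^{-s}$ | $e^{-s}$ | $(s-k)_+$ | $qg^{q-2}(q-1+g)$ |

In every case,

$$\tfrac q2\,g^{q-1}g'^2\le\sigma\phi_q'\le Cq^2(1+g^{q+1}).$$

We treat the cases in the order listed. The source term then satisfies $\pm f_i\phi_q(y)\le Cqg^{q-1}$. In case 1 this follows from $f_i\le C$, and for ions $f_i=0$. In case 3 for $i=n,p$, the upper bounds from case 1 give $-f_i\le R_0u_nu_p\le Cu_i$.

Test with $\phi_q(y)$ and write $h=g(y)^{(q+1)/2}$. By the chain rule, the time term is $H_q'$, where $H_q\asymp\int g(y)^q$ uniformly in $q$. We have $H_q(0)=0$ and

$$H_q'+\frac cq\|h\|_{H^1}^2\le Cq^2\Big(1+\int mh^2+\int g(y)^{q-1}\Big).\tag{19}$$

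*The exponent $q=2$.* Take $\psi_*=\psi(t_0)$. By (18) and (3), there is a fixed $\delta_0>0$ such that $\int mh^2$ can be absorbed for $t_0\le t\le t_0+\delta_0$. The last term is absorbed by Young's inequality. On this interval, therefore,

$$H_2'+cH_2^{3/2}\le C.$$

For $t_0=0$ this bounds $H_2$ on $[0,\delta_0]$. For any $t_0$ it gives $H_2(t_0+\delta_0)\le C(1+\delta_0^{-2})$, whatever the value of $H_2(t_0)$. A bounded shift of $y$ changes $1+g(y)$ by at most a constant factor. Hence $\sup_t\int g(\pm v_i)^2\le C$.

*Higher exponents.* Now take $\psi_*=0$ and use Alikakos' iteration [2]. Put $M_q=1+\sup_t\int g(\pm v_i)^q$. By (3), (8) and Nash's inequality,

$$\int(1+m)h^2\le C\|h\|_{H^1}^{2-4\gamma/5}\|h\|_{L^1}^{4\gamma/5}.$$

Both $H_q$ and $\int g^{q-1}$ are at most $C(1+\|h\|^2)$. Young's inequality in (19) therefore gives, for a fixed $\nu$,

$$H_q'+\frac cqH_q\le Cq^\nu M_{(q+1)/2}^2,\qquad\text{so}\qquad M_q\le Cq^{\nu+1}M_{(q+1)/2}^2 .$$

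For $q_j=2^j+1$ this yields

$$2^{-j}\log M_{q_j}\le\log M_2+C\sum_{l\ge1}l\,2^{-l}\le C.$$

Letting $j\to\infty$ gives $g(\pm v_i)\le C$. The three cases together give $\|v\|_{L^\infty}\le C$, independently of $T$.

The local solution can therefore be continued in steps of fixed length for all time. Theorem A gives uniqueness, Lemma 3 gives the uniform Hölder bound, and (13) gives the time regularity. This proves Theorem B. ∎

## 5. Proof of Corollary C

We follow the entropy argument of Gajewski and Gröger [7]. A thermal equilibrium is a stationary solution whose $\varphi_i$ are all constant.

Repeat the energy computation of §4.2, now testing the ionic equations with $\varphi_i$. Under the hypotheses of the corollary this gives

$$\frac d{dt}\Big(\Psi+\sum_{i\in I_0}z_i\int u_i\psi^D\Big)\le-c\mathcal D .$$

The bracket is bounded below, so $\mathcal D(t_j)\to0$ along some sequence $t_j\to\infty$. By the Hölder bound, a subsequence of $v(t_j)$ converges uniformly to some $v^\infty$. Then $\psi(t_j)\to\psi^\infty$ in $H^1$. The densities are bounded below, so the limit is a thermal equilibrium. It has the given ionic masses.

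Define $\Psi_\infty$ like $\Psi$, with $(v^\infty,\psi^\infty)$ in place of $(v^D,\psi^D)$. By Theorem B, $\Psi_\infty\asymp\|v-v^\infty\|^2$. Testing with $\varphi_i-\varphi_i^\infty$ gives $\Psi_\infty'\le-c\mathcal D$. Monotonicity of $e_i$ and Poisson's equation give

$$\Psi_\infty\le\sum_i\int(u_i-u_i^\infty)(\varphi_i-\varphi_i^\infty)\le C\Psi_\infty^{1/2}\mathcal D^{1/2}.$$

The last step is Poincaré's inequality. It applies because $\varphi_i-\varphi_i^\infty\in V$ for $i=n,p$, and because $u_i-u_i^\infty$ has mean zero for ions.

Thus $\Psi_\infty\le C\mathcal D$, and $\Psi_\infty$ decays exponentially. Interpolation with the Hölder bound gives exponential decay in $L^\infty$. For a second equilibrium with the same masses, the middle sum vanishes. This proves uniqueness of the equilibrium. ∎
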